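\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\val}{\operatorname{val}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\agon}{\operatorname{gon}^{\rm alg}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ma}{M^{\rm alg}}
\newcommand{\Mgb}{\overline{M_g}}

\begin{document}
\title{Gonality of curves and graphs without the Hurwitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Caporaso, a $d$-gonal weighted graph is the dual graph of a $d$-gonal curve, provided a Hurwitz existence problem can be solved at each vertex. We remove this hypothesis at optimal cost. A stable graph of gonality $d$ is the dual graph of a curve of gonality at most $d+\min\{h,\lfloor h/2+d/8\rfloor\}$, where $h$ is the sum of $\lfloor(\val(v)-3)/2\rfloor$ over the vertices of valency at least $5$. The bound is attained for all $d\geq 4$ and $h\geq 1$. In particular, no Hurwitz condition is needed when all valencies are at most $4$, while for every $d\geq 4$ the loss can be linear in the genus.
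\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}
\subsection{Introduction}
This paper is about the least gonality of a complex stable curve with prescribed dual graph.

Let $G$ be a stable weighted graph of genus $g\geq 2$, and let $\Ma(G)\subset\Mgb$ be the locus of curves with dual graph $G$. The {\it algebraic gonality} $\agon(G)$ is the least $d$ such that $\Ma(G)$ meets the closure of the locus of smooth $d$-gonal curves. In \cite{C}, L.~Caporaso introduced a combinatorial counterpart. A graph is {\it $d$-gonal} if it has a harmonic indexed morphism of degree $d$ to a tree. This is a numerical condition, which includes a Riemann--Hurwitz inequality at every vertex; see Definition~\ref{harmdef} and Remark~\ref{convention} for our conventions. We write $\gon(G)$ for the least $d$ such that $G$ is the stabilization of a $d$-gonal graph.

The main theorem of \cite{C} gives $\gon(G)\leq\agon(G)$. It gives equality if a morphism of least degree is {\it of Hurwitz type}, which means that at every vertex there is a covering of $\PP^1$ with the ramification prescribed by the morphism. This is automatic in degree at most $3$. By the recent solution of the prime degree conjecture by J.~Song, H.~Wen and Z.~Zhang \cite{SWZ}, it is also automatic when no local degree is composite. On the other hand, O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff \cite{ABBR} found a graph with $\gon(G)=4$ and $\agon(G)\geq 5$, so the hypothesis cannot simply be deleted.

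We determine what is true without it. For a vertex $v$ set
$$
h(v):=\max\Bigl\{0,\Bigl\lfloor\frac{\val(v)-3}{2}\Bigr\rfloor\Bigr\},\qquad h(G):=\sum_{v\in V(G)}h(v),
$$
and define
$$
\epsilon(d,h):=\min\Bigl\{h,\ \Bigl\lfloor\frac h2+\frac d8\Bigr\rfloor\Bigr\}.
$$

\begin{thm}
\label{mainstable}
Let $G$ be a stable weighted graph which is $d$-gonal, or is the stabilization of a $d$-gonal graph. Then $G$ is the dual graph of a stable curve of gonality at most $d+\epsilon(d,h(G))$.

This bound is optimal. For all $d\geq 4$ and $h\geq 1$ there is a weightless stable graph $G$, having $h$ vertices of valency $5$ and all others of valency $3$, such that
$$
\gon(G)=d,\qquad \agon(G)=d+\epsilon(d,h).
$$
\end{thm}

Thus $\agon(G)=\gon(G)$ whenever all valencies are at most $4$, whatever the weights and the degree, and a single $5$-valent vertex can destroy the equality. The first part is a case of Theorem~\ref{main}, which also takes into account where the Hurwitz condition fails, and loses nothing if it fails nowhere.

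The theorem can be expressed in terms of $\dim\Ma(G)=3g-3-|E(G)|$.

\begin{cor}
\label{dimcor}
Let $d\geq 4$ and $\delta\geq 2$. Among all stable graphs with $\gon(G)=d$ and $\dim\Ma(G)=\delta$, the maximum of $\agon(G)$ is $d+\epsilon(d,\lfloor\delta/2\rfloor)$.
\end{cor}

In particular, for no $d\geq 4$, prime or not, is there a bound depending only on $d$. In terms of the genus, the Brill--Noether bound gives $\agon(G)\leq d+\lfloor(g-2d+3)/2\rfloor$. We show that its second term has the right order of magnitude.

\begin{thm}
\label{genusthm}
For all $d\geq 4$ and $g\geq 2d+6$ there is a stable weighted graph $G$ of genus $g$ with $\gon(G)=d$ and
$$
\agon(G)\geq d+\Bigl\lfloor\frac{g-2d+19}{25}\Bigr\rfloor.
$$
\end{thm}

Unlike the two previous statements this one is not claimed to be exact: we do not know the best constant in place of $25$.

The upper bound rests on a sharp existence criterion for coverings of $\PP^1$ with enough simple branch points, Proposition~\ref{local}. We derive it from theorems of Boccara \cite{Bo} and Edmonds, Kulkarni and Stong \cite{EKS}; the closest earlier criterion we know, in genus zero, is that of Song and Xu \cite{SX}. We then create simple branch points where they are needed, serving two distant vertices with one unit of degree whenever possible.

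Our examples use the same local obstruction in degree $4$ as the example of \cite{ABBR}; the point is to make many such obstructions add up. For this we use an additive invariant modelled on the adjusted Brill--Noether number of Eisenbud and Harris \cite{EH}. The sheets of Lemma~\ref{sheets} are a variant of the gluing data of Cools and Draisma \cite{CD}, see also \cite{DV}. For the role of local Hurwitz numbers in the tropicalization of admissible coverings we refer to \cite{CMR}.

The rest of this section fixes notation and states the results we quote. Section~\ref{uppersec} proves the upper bound. Section~\ref{tetrasec} constructs extremal graphs for $d=4$, and Section~\ref{highersec} treats arbitrary $d$.

\subsection{Graphs and their gonality}
Graphs are finite and connected, and may have loops and multiple edges. Each graph carries a weight function $w:V(G)\to\mathbb Z_{\geq 0}$, and its genus is $b_1(G)+\sum w(v)$. A {\it tree} is a graph of genus zero. A graph is {\it stable} if $2w(v)-2+\val(v)>0$ for every $v$.

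A {\it refinement} is obtained by inserting vertices of weight zero in edges. The {\it stabilization} of a graph of genus at least $2$ is obtained by repeatedly removing leaves and $2$-valent vertices of weight zero. Two graphs are {\it equivalent} if their stabilizations agree. We extend $\gon$ and $\agon$ to all graphs of genus at least $2$ through the stabilization.

\begin{defi}
\label{harmdef}
Let $G$ be loopless and let $T$ be a tree. A (non-degenerate, indexed) {\it harmonic morphism} is a morphism $\phi:G\to T$, together with {\it indices} $r(e)\geq 0$, vanishing exactly on the contracted edges, and {\it multiplicities} $m(v)\geq 1$, such that for every vertex $v$:
\begin{enumerate}[(a)]
\item for each edge $e'$ of $T$ at $\phi(v)$, the indices of the edges at $v$ mapping to $e'$ add up to $m(v)$;
\item $\sum (r(e)-1)\leq 2m(v)+2w(v)-2$, the sum being over the non-contracted edges at $v$;
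\item $m(v)\geq 2$ if $w(v)>0$.
\end{enumerate}
Its {\it degree} is the sum of the multiplicities over any vertex of $T$. It is {\it of Hurwitz type} if for every $v$ the partitions of $m(v)$ in (a) occur as the ramification profiles, over distinct points, of a connected covering of $\PP^1$ of genus $w(v)$; further branch points are allowed.

A graph is {\it $d$-gonal} if, once a vertex is inserted in each loop, it has a harmonic morphism of degree $d$.
\end{defi}

\begin{remark}
\label{convention}
In \cite[Def.~2.1]{C} the sum in (b) is written over all edges at $v$, so that a contracted edge would contribute $-1$, and (c) is not stated. Our (b) and (c) hold for every morphism of Hurwitz type, and both are needed for the assertion, in \cite[Ex.~2.10]{C}, that the Hurwitz condition is automatic in degree at most $3$. We therefore regard them as part of the definition. Condition (b) is the effectivity condition of \cite{ABBR}.
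\end{remark}

We use Caporaso's theorem, which rests on the admissible coverings of \cite{HM}, in the following form.

\begin{thm}[{\cite[Thm.~2.11]{C}}]
\label{capthm}
For a graph $G$ of genus at least $2$, the number $\agon(G)$ is the least degree of a harmonic morphism of Hurwitz type from a graph equivalent to $G$ to a tree.
\end{thm}

\subsection{Branched coverings of the line}
For a list $\mu$ of positive integers let $|\mu|$ be its sum, $\ell(\mu)$ its length, and $\nu(\mu):=|\mu|-\ell(\mu)$ its {\it defect}. A permutation in $S_m$ has {\it type} $\mu$ if its cycle lengths are the entries of $\mu$ together with $m-|\mu|$ ones.

\begin{defi}
\label{datumdef}
A {\it datum} $\DD=(m,w;\mu_1,\ldots,\mu_k)$ consists of integers $m\geq 1$ and $w\geq 0$, with $m\geq 2$ if $w>0$, and of lists with $|\mu_i|\leq m$, such that
$$
s(\DD):=2m+2w-2-\sum_{i}\nu(\mu_i)\geq 0.
$$
We set $n(\DD):=\sum_i\ell(\mu_i)$. The datum is {\it realizable} if there are permutations of types $\mu_1,\ldots,\mu_k$ and $s(\DD)$ transpositions which have trivial product and generate a transitive subgroup of $S_m$.
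\end{defi}

\begin{remark}
\label{delete}
The order of the factors is irrelevant, since $\sigma\tau=\tau(\tau^{-1}\sigma\tau)$. Entries equal to $1$ have no effect on realizability. A cycle of length $a$ is a product of $a-1$ transpositions, so deleting an entry from a realizable datum leaves it realizable. For the same reason, by the Riemann existence theorem, $\DD$ is realizable if and only if some connected covering of $\PP^1$ of degree $m$ and genus $w$ has monodromy of types $\mu_1,\ldots,\mu_k$ over $k$ distinct points. The remaining branch points can then be taken to be simple, and all branch points can be placed at will.
\end{remark}

We need two classical results. For the second see also the statement in \cite[Sect.~1]{SX}.

\begin{thm}[{\cite[Prop.~5.2]{EKS}}]
\label{eks}
Let $\mu_1,\ldots,\mu_k$ be lists with $|\mu_i|\leq m$, whose total defect is at least $m-1$ and has the parity of $m-1$. Then every $m$-cycle in $S_m$ is a product of permutations of types $\mu_1,\ldots,\mu_k$.
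\end{thm}

\begin{thm}[\cite{Bo}]
\label{boccara}
Let $\lambda_1,\lambda_2$ be partitions of $m$ with $p$ and $q$ parts, and let $\kappa$ be the greatest common divisor of all these parts. Let $L=p+q-1+2j$ with $j\in\mathbb Z_{\geq 0}$ and $2\leq L\leq m$. If $j\geq 1$, or if $\kappa L\leq m$, there are permutations of types $\lambda_1,\lambda_2$ which generate a transitive subgroup of $S_m$ and whose product is an $L$-cycle.
\end{thm}

\section{Subharmonic maps and the upper bound}
\label{uppersec}
\subsection{The Hurwitz existence problem with simple branch points}

\begin{prop}
\label{local}
A datum $\DD$ is realizable if $2s(\DD)\geq n(\DD)-4$, and also if $m\leq 3$.
\end{prop}

\begin{proof}
We use induction on $m$ and, for fixed $m$, on $k$. The case $m=1$ is trivial, so let $m\geq 2$. We delete all entries equal to $1$ and all empty lists. Write $s=s(\DD)$, $n=n(\DD)$, $\nu_i=\nu(\mu_i)$ and $\ell_i=\ell(\mu_i)$.

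The $k+s$ types to be realized have total defect $2m-2+2w$. Call a division of them into two groups {\it good} if each group has total defect at least $m-1$ and of the parity of $m-1$. If there is a good division, Theorem~\ref{eks} lets the two groups multiply to an $m$-cycle and to its inverse, so $\DD$ is realizable. Any group of total defect exactly $m-1$ gives a good division. Such a group exists if some $\mu_i$ equals $(m)$, or if at least $m-1$ of the types are transpositions. This settles the cases $m\leq 3$ and $k\leq 1$. From now on $2s\geq n-4$, $k\geq 2$, and no $\mu_i$ equals $(m)$.

\smallskip
{\it Step 1. We may assume $\nu_i+\nu_j\geq m$ for all $i\neq j$.} This is the fusion argument of \cite[Lm.~4.2]{EKS}. Suppose $\nu_i+\nu_j\leq m-1$. By Theorem~\ref{eks}, an $m$-cycle is the product of permutations $\sigma,\sigma'$ of types $\mu_i,\mu_j$ and of $m-1-\nu_i-\nu_j$ transpositions. So $\sigma\sigma'$ has at most $m-\nu_i-\nu_j$ cycles, whereas $\langle\sigma,\sigma'\rangle$ has at least that many orbits. Hence equality holds, and the cycles are the orbits.

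Every nontrivial orbit contains a nontrivial cycle of $\sigma$ or $\sigma'$. Therefore the list $\mu$ of the lengths of the nontrivial cycles of $\sigma\sigma'$ has $\nu(\mu)=\nu_i+\nu_j$ and $\ell(\mu)\leq\ell_i+\ell_j$. Replacing $\mu_i,\mu_j$ by $\mu$ preserves $s$ and does not increase $n$, so the new datum is realizable by induction. Factoring the permutation of type $\mu$, we realize $\DD$.

\smallskip
{\it Step 2. Reduction to a single cycle.} Order the lists so that $\ell_1\geq\ell_2\geq\cdots$. Let $\lambda_1,\lambda_2$ be the partitions of $m$ obtained by completing $\mu_1,\mu_2$ with ones. They have $p=m-\nu_1\geq 2$ and $q=m-\nu_2\geq 2$ parts, and $p+q\leq m$ by Step~1. Let $\kappa$ be the greatest common divisor of these parts, and put
$$
N:=s+\nu_3+\cdots+\nu_k=p+q-2+2w.
$$

Suppose first $N\geq m-1$. If $N\equiv m-1\pmod 2$, then $\{\mu_1,\mu_2\}$ and the remaining types form a good division. If $N\equiv m\pmod 2$ and $s\geq 1$, we get a good division by moving one transposition to the first group. There remains the case $N\equiv m\pmod 2$ and $s=0$. Here $k\geq 3$ and $n\leq 4$, so for $i\geq 2$ we have $\ell_i=1$, and hence $|\mu_i|\leq m-1$. In particular $\kappa=1$. In this case we set $L:=m-1$.

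Suppose next $N\leq m-2$, and set $L:=N+1$. For $i\geq 3$ we have $3\ell_i\leq n\leq 2s+4$. Thus $\ell_i\leq s+1$, and $|\mu_i|=\nu_i+\ell_i\leq L$.

In both cases $3\leq p+q-1\leq L\leq m$, the numbers $L-(p+q-1)$ and $N-(L-1)$ are even and non-negative, and $|\mu_i|\leq L$ for $i\geq 3$. By Theorem~\ref{eks} in degree $L$, every $L$-cycle is a product of permutations of types $\mu_3,\ldots,\mu_k$ and $s$ transpositions. So $\DD$ is realizable whenever Theorem~\ref{boccara} applies to $\lambda_1,\lambda_2$ and $L$. If it does not apply, then $L=p+q-1$ and $\kappa\geq 2$. We are then in the second case, and $w=0$.

\smallskip
{\it Step 3. The case $w=0$ and $\kappa\geq 2$.} As in \cite{SX}, we look for the $\kappa$-th power of a rational function of degree $m':=m/\kappa$. Now $\lambda_1=\mu_1$ and $\lambda_2=\mu_2$, and $p,q\leq m'$. Let $a$ run through the entries of $\mu_3,\ldots,\mu_k$. Then $s=p+q-2-\sum_a(a-1)$ and $n=p+q+\sum_a 1$, so the hypothesis $2s\geq n-4$ gives
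$$
\sum_a(2a-1)\leq p+q\leq 2m'.
$$
Hence every $a$ is at most $m'$. Since $a\geq 2$ we have $2a-1\geq 3a/2$, so also $\sum_a a\leq 4m'/3$.

It follows that each $\mu_i$, $i\geq 3$, splits into two lists $\mu_i',\mu_i''$, possibly empty, each of sum at most $m'$. Indeed, if $|\mu_i|>m'$ it is enough to find a sublist with sum between $m'/3$ and $m'$. Take one entry of size at least $m'/3$ if there is one; otherwise add entries until the sum first reaches $m'/3$.

The datum
$$
(m',0;\ \mu_1/\kappa,\ \mu_2/\kappa,\ \mu_3',\mu_3'',\ldots,\mu_k',\mu_k'')
$$
has the same $s$ and $n$ as $\DD$, so it is realizable by induction. Choose nonzero complex numbers $z_3,\ldots,z_k,y_1,\ldots,y_s$ with distinct $\kappa$-th powers, and let $\zeta\neq 1$ be a $\kappa$-th root of unity. There is a rational function $f$ of degree $m'$ with types $\mu_1/\kappa$ and $\mu_2/\kappa$ over $0$ and $\infty$, types $\mu_i'$ and $\mu_i''$ over $z_i$ and $\zeta z_i$, simple branching over the $y_j$, and no other branching. Then $f^{\kappa}$ realizes $\DD$.
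\end{proof}

\begin{example}
The inequality is sharp for every odd $n\geq 5$. Take $m=2j\geq 4$, $w=0$, two lists consisting of $j$ twos, and the list $(j+1)$. Then $n=2j+1$ and $2s=n-5$. A realization with the first two types over $0$ and $\infty$ would be the square of a function of degree $j$, which cannot have a point of ramification index $j+1$.
\end{example}

\subsection{Subharmonic maps}
It is convenient to relax the equality in Definition~\ref{harmdef}(a) to an inequality. This lets us discard the trees that have to be attached to a graph to make a morphism harmonic.

\begin{defi}
Let $\phi:G\to T$ be a morphism to a tree contracting no edge, endowed with positive integers $r(e)$ for $e\in E(G)$ and $m(v)$ for $v\in V(G)$. For a vertex $v$, group the indices of the edges at $v$ into lists $\mu_1,\ldots,\mu_k$ according to the images of the edges. We call $\phi$ a {\it subharmonic map} if
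$$
\DD_v:=(m(v),w(v);\mu_1,\ldots,\mu_k)
$$
is a datum for every $v$, and we write $s(v):=s(\DD_v)$. The map is {\it realizable} if every $\DD_v$ is. Its {\it degree} is
$$
\deg\phi:=\sum_{v\in V(G)}m(v)-\sum_{e\in E(G)}r(e).
$$
A path in $G$, possibly a single vertex, is {\it monotone} if $\phi$ is injective on it.
\end{defi}

Since $n(\DD_v)=\val(v)$, Proposition~\ref{local} says that
\begin{equation}
\label{criterion}
\DD_v\ \text{ is realizable if }\ s(v)\geq h(v),\ \text{ or if }\ m(v)\leq 3.
\end{equation}

\begin{remark}
\label{operations}
The restriction of $\phi$ to a connected subgraph $H$ is subharmonic, and it is realizable if $\phi$ is, by Remark~\ref{delete}. We denote its degree by $D(H)$. The following operations preserve realizability and do not increase the degree.
\begin{enumerate}[(i)]
\item Remove a leaf $(v,e)$ of weight zero. The degree drops by $m(v)-r(e)\geq 0$.
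\item Attach a leaf of weight zero, with index and multiplicity $1$, mapping it to a new leaf of $T$.
\item Insert a vertex in every edge of $T$ and of $G$. The vertex inserted in $e$ gets multiplicity $r(e)$, and both halves of $e$ get index $r(e)$.
\end{enumerate}
\end{remark}

\begin{lemma}
\label{translate}
Let $G$ have genus at least $2$. Then $\gon(G)$ is the least degree of a subharmonic map defined on a refinement of $G$, and $\agon(G)$ is the least degree of a realizable one.
\end{lemma}

\begin{proof}
By repeated use of (i), then (iii), then (ii), one passes from any graph equivalent to $G$ to a refinement of $G$. So the minima may be taken over all graphs equivalent to $G$.

Consider a harmonic morphism $\phi:G'\to T$ of degree $d$. In each contracted edge $e$ insert a vertex of multiplicity $2$, map it to a new leaf of $T$ attached at $\phi(e)$, and give index $1$ to both halves of $e$. We obtain a subharmonic map of degree $d|V(T)|-d|E(T)|=d$. It is realizable if $\phi$ is of Hurwitz type.

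Conversely, let $\phi:G'\to T$ be subharmonic. Let $v$ be a vertex of $G'$ and $e'$ an edge at $\phi(v)$, and let $a$ be the sum of the indices of the edges at $v$ over $e'$. Attach at $v$ exactly $m(v)-a$ copies of the branch of $T$ that leaves $\phi(v)$ along $e'$, with all new indices and multiplicities equal to $1$. Doing this for all such pairs $(v,e')$ gives a harmonic morphism from an equivalent graph. Each branch adds as many vertices as edges, so the degree is $\deg\phi$. The data $\DD_v$ have only been completed with ones, so the morphism is of Hurwitz type if $\phi$ is realizable.

The lemma now follows from the definition of $\gon$ and Theorem~\ref{capthm}.
\end{proof}

\begin{lemma}
\label{sheets}
Let $\phi:G\to T$ be a subharmonic map of degree $d$.
\begin{enumerate}[{\bf (A)}]
\item There are $d$ connected subgraphs of $G$, not necessarily distinct, called {\em sheets}, such that $\phi$ is injective on each sheet, every vertex $v$ lies in exactly $m(v)$ sheets, and every edge $e$ lies in exactly $r(e)$ sheets.
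\item If no two vertices of $U\subset V(G)$ are joined by a monotone path, then $\sum_{v\in U}m(v)\leq d$. This applies to every fiber of $\phi$ over a vertex.
\item Every cycle of $G$ contains a vertex of multiplicity at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each vertex $v$ by $m(v)$ copies and each edge $e$ by $r(e)$ copies. Since each list of $\DD_v$ has sum at most $m(v)$, we can attach the new edges so that no two of them with the same image in $T$ share an endpoint. The resulting graph, possibly disconnected, maps locally injectively to the tree $T$. So each of its components maps injectively and is a tree. The number of components is therefore $\sum m(v)-\sum r(e)=d$, and their images in $G$ are the sheets.

Two vertices of a sheet are joined by a monotone path, which gives (B). For (C), take a vertex of the cycle whose image is farthest from a fixed vertex of $T$. The two edges of the cycle at this vertex have the same image.
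\end{proof}

The next theorem is the general form of our upper bound.

\begin{thm}
\label{main}
Let $G$ be a graph of genus at least $2$ and let $\phi:G\to T$ be a subharmonic map of degree $d$. Let $T_0\subset T$ be a subtree, possibly empty, such that $\DD_v$ is realizable whenever $\phi(v)\notin T_0$. Then
$$
\agon(G)\leq d+\epsilon(d,h),\qquad\text{where }\ h=\sum_{\phi(v)\in T_0}h(v).
$$
\end{thm}

The first part of Theorem~\ref{mainstable} follows by Lemma~\ref{translate}, taking $T_0=T$. Indeed, refining a graph does not change $h(G)$, and $d+\epsilon(d,h)$ is strictly increasing in $d$.

\subsection{Proof of Theorem~\ref{main}}
We shall use the identity
\begin{equation}
\label{epsid}
\epsilon(d,h)=\Bigl\lfloor\frac{h+t}{2}\Bigr\rfloor,\qquad t:=\min\{h,\lfloor d/4\rfloor\}.
\end{equation}

To {\it raise} a monotone path $P$ is to add $1$ to the multiplicities of its vertices and to the indices of its edges. The edges of $P$ at a vertex have distinct images, so the sum of each list grows by at most $1$. If $P$ is a single vertex $v$, then $s(v)$ grows by $2$. Otherwise $s$ grows by $1$ at both ends of $P$ and is unchanged elsewhere. Thus the map remains subharmonic, and its degree grows by $1$. The underlying morphism, and hence the set of monotone paths, does not change.

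Let $V_0$ be the set of vertices lying over $T_0$. Since $T_0$ is a subtree, a monotone path with ends in $V_0$ has all its vertices in $V_0$.

Start with $U=\{v\in V_0: h(v)\text{ is odd}\}$. As long as two distinct vertices of $U$ are joined by a monotone path, choose a shortest path among all those joining such pairs. Raise it, and remove its two ends from $U$. A subpath of a monotone path is monotone, so the chosen path has no interior vertex in $U$. When the process stops, no two vertices of $U$ are joined by a monotone path, and the data at the vertices of $U$ have not been modified.

Let $U'=\{v\in U: m(v)\geq 4\}$. Lemma~\ref{sheets}(B), applied to the original map, gives $4|U'|\leq d$. Clearly also $|U'|\leq h$, so $|U'|\leq t$.

Now raise every vertex $v\in V_0\smallsetminus U$ exactly $\lfloor h(v)/2\rfloor$ times, and every $v\in U'$ exactly $(h(v)+1)/2$ times. At all these vertices we have $s(v)\geq h(v)$ in the end; recall that a vertex of $V_0\smallsetminus U$ with $h(v)$ odd has been an end of a raised path. The vertices of $U\smallsetminus U'$ still have multiplicity at most $3$, and nothing has changed outside $V_0$. By \eqref{criterion} the new map is realizable.

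Charge each raised path of positive length half to each of its ends. Then $v\in V_0\smallsetminus U$ is charged $h(v)/2$ in all, and $v\in U'$ is charged $(h(v)+1)/2$. So the degree has grown by an integer not exceeding $(h+|U'|)/2\leq(h+t)/2$. We conclude by \eqref{epsid} and Lemma~\ref{translate}.\qed

\section{The tetragonal case}
\label{tetrasec}
\subsection{An additive invariant}
For a subharmonic map $\phi$ and a vertex $v$ put
\begin{equation}
\label{betav}
\beta(v):=2m(v)-\sum_{e\text{ at }v}r(e)=s(v)+2-2w(v)-\val(v).
\end{equation}
If $w(v)=0$, then $\beta(v)\geq 0$ for $\val(v)=2$ and $\beta(v)\geq -1$ for $\val(v)=3$.

We shall assemble graphs from {\it pieces}, that is, connected graphs with legs, by gluing legs in pairs to form edges. Let $H$ be a piece of $G$, and let $\phi$ be a subharmonic map on a refinement of $G$. We keep the letter $H$ for the refined piece, not including the vertices inserted in its legs. Then
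\begin{equation}
\label{betaH}
\beta(H):=\sum_{v\in V(H)}\beta(v)=2D(H)-\sum_{e\text{ leg of }H}r(e).
\end{equation}
In particular $\beta(G)=2\deg\phi$. Inserted vertices have $\beta\geq 0$, so they may be ignored in lower bounds for such sums. By Lemma~\ref{sheets}(B) we have $D(H)\geq m(v)$ for all $v\in V(H)$, and hence $D(H)\geq r(e)$ for every leg $e$.

Each of our pieces will have a {\it standard map}. This is a subharmonic map on a refinement of the piece, in which each leg has an index and is counted in $\DD_v$ as a list by itself. If two pieces are glued along legs of the same index $r$, we join their target trees by an edge. This gives a subharmonic map whose degree is the sum of the two degrees minus $r$.

Let $F_1$ be a vertex of weight zero with one loop and one leg. For $j=1,2$, let $F_{j+1}$ be obtained by gluing $F_j$ and $F_1$ to two of the three legs of a new vertex of weight zero. So $F_j$ is trivalent of genus $j$ and has one leg.

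\begin{lemma}
\label{flag}
The piece $F_j$ has a standard map whose degree and leg index both equal $j+1$. For every subharmonic map, $\beta(F_j)\geq j+1$.
\end{lemma}

\begin{proof}
For $F_1$, insert a vertex in the loop and map the two halves, with index $1$, to the same edge. Give multiplicity $2$ to both vertices and index $2$ to the leg. For $F_{j+1}$, give multiplicity $j+2$ to the new vertex and index $j+2$ to its free leg. Its lists are $(j+1),(2),(j+2)$, so $s=0$ there.

For any subharmonic map, $\beta(F_1)\geq D(F_1)\geq 2$ by \eqref{betaH} and Lemma~\ref{sheets}(C). Moreover $\beta(F_{j+1})\geq\beta(F_j)+\beta(F_1)-1$.
\end{proof}

\subsection{The obstructed piece}
A {\it strand} between two vertices consists of an edge, a double edge and an edge, in series. Let $B$ be the following weightless piece. It has two strands between $u_1$ and $v$, two strands between $v$ and $u_2$, and one leg, at $u_1$.
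$$
\xymatrix@R=.8pc@C=1.5pc{
&&*{\bullet}\ar@{=}[r]&*{\bullet}\ar@{-}[dr]&F_2\ar@{-}[d]&*{\bullet}\ar@{=}[r]&*{\bullet}\ar@{-}[dr]&&\\
{}\ar@{-}[r]&u_1\ar@{-}[ur]\ar@{-}[dr]&&&v\ar@{-}[ur]\ar@{-}[dr]&&&u_2\ar@{-}[r]&F_3\\
&&*{\bullet}\ar@{=}[r]&*{\bullet}\ar@{-}[ur]&&*{\bullet}\ar@{=}[r]&*{\bullet}\ar@{-}[ur]&&
}
$$
The genus of $B$ is $11$. The vertex $v$ is $5$-valent, and all others are trivalent.

\begin{lemma}
\label{block}
The piece $B$ has a standard map whose degree and leg index both equal $4$. Every subharmonic map has $\beta(B)\geq 4$, and every realizable one has $\beta(B)\geq 5$.
\end{lemma}

\begin{proof}
Map the four strands to a path with six edges, the two strands at $u_1$ onto one half and the two at $u_2$ onto the other. Give multiplicity $4$ to $u_1,v,u_2$ and multiplicity $2$ to the inner vertices of the strands. Give index $2$ to the single edges of the strands, index $1$ to each edge of a double edge, and index $4$ to the leg. Use the standard maps on $F_2$ and $F_3$. Then $s(v)=0$, while $s=1$ at $u_1$, $u_2$ and the inner vertices of the strands. The degree is $12+16-16-8=4$.

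Now let $\phi$ be any subharmonic map. Cut the refined piece $B$ at the edge which leaves $u_2$ towards $F_3$. We get a piece $K$ containing $u_1,v,u_2$ and a piece $Y$ containing $F_3$. Let $r_i$ be the index of the leg of $K$ at $u_i$. Then
$$
\beta(K)=2D(K)-r_1-r_2\geq 0,\qquad \beta(Y)\geq 4,\qquad\beta(Y)=2D(Y)-r_2\geq r_2.
$$
Hence $\beta(B)\geq 4$. Assume that equality holds, so that $D(K)=r_1=r_2\leq 4$. We show that $\DD_v$ is not realizable.

Consider the sheets of the restriction of $\phi$ to $K$. As $m(u_i)\geq r_i=D(K)$, every sheet contains $u_1$ and $u_2$, and therefore $v$. It follows that none of these three vertices has the same image as another vertex of $K$.

Fix $i$, and let $S,S'$ be the two strands between $u_i$ and $v$, with these endpoints removed. The connected set $S\cup\{u_i\}\cup S'$ has no vertex over $\phi(v)$, so the two edges joining it to $v$ have the same image. In the same way, the edges of $S$ and $S'$ at $u_i$ have the same image.

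Every sheet contains a path from $u_i$ to $v$. If this path runs through $S$, then by injectivity the sheet contains neither end edge of $S'$, and so it misses $S'$. The same holds with $S$ and $S'$ exchanged. By Lemma~\ref{sheets}(C), each of $S,S'$ meets at least two sheets. Hence $D(K)=m(v)=4$, exactly two sheets run through each strand, and the two edges at $v$ have index $2$.

Finally, let $X$ be the component of $K\smallsetminus v$ containing $F_2$, and let $x$ be the edge joining it to $v$. From
$$
4=D(K)=D(K\smallsetminus X)+D(X)-r(x)\geq 4+D(X)-r(x)
$$
we get $D(X)\leq r(x)$. Thus $3\leq\beta(X)=2D(X)-r(x)\leq r(x)$. Since $s(v)\geq 0$ and each list has sum at most $4$, we conclude that
$$
\DD_v=\bigl(4,0;\ (2,2),(2,2),(3)\bigr),\qquad s(v)=0.
$$
A product of two elements of the Klein four-group is not a $3$-cycle, so this datum is not realizable.
\end{proof}

\subsection{Adding up obstructions}
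We need a trivalent piece to which many copies of $B$ can be attached. Let $b\geq 4$, and let $R$ be a tree with $b$ leaves whose other vertices are trivalent. Take four copies $R^1,\ldots,R^4$ of $R$. For each leaf $l$ of $R$, identify its copies in $R^1$ and $R^2$ to a vertex $y_l$, and those in $R^3$ and $R^4$ to a vertex $y'_l$. Join $y_l$ and $y_l'$ to a new vertex $z_l$ carrying a leg. The result is a weightless trivalent piece $W_b$ of genus $3b-3$ with $b$ legs.

\begin{lemma}
\label{center}
The piece $W_b$ has a standard map of degree $4$ in which all legs have index $4$. For every subharmonic map, $\beta(W_b)\geq 8-4b$.
\end{lemma}

\begin{proof}
Map each $R^i$ identically onto $R$, with indices $1$ and with multiplicity $1$ at the inner vertices. Map the edges $y_lz_l$ and $y'_lz_l$, with index $2$, to a new edge attached at $l$. Put $m(y_l)=m(y_l')=2$ and $m(z_l)=4$. This is the required standard map.

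Let $\phi$ be any subharmonic map, with target $T$. Operation (iii) of Remark~\ref{operations} does not change $\beta(W_b)$, so we may assume that a vertex has been inserted in every edge. We first find a fiber containing at least four vertices of $W_b$. The argument is the usual one for brambles; compare \cite{DG}.

Let $A_i$ be the set of vertices of the refined tree $R^i$ other than its leaves. Let $M_l$ consist of $y_l,y_l',z_l$ and the vertices inserted in the six edges of $W_b$ incident to them. All these sets span connected subgraphs. The $A_i$ are pairwise disjoint, so are the $M_l$, and every $A_i$ meets every $M_l$. So the sets $\phi(A_i\cup M_l)$ are the vertex sets of pairwise intersecting subtrees of $T$. By the Helly property of trees they have a common vertex $c$. A set of at most three vertices misses some $A_i\cup M_l$, hence at least four vertices of $W_b$ lie over $c$.

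For a vertex $x$ of $W_b$ let $t(x)$ be the number of edges of $W_b$ at $x$, legs excluded, whose other end has image closer to $c$ than $\phi(x)$. We claim that
\begin{equation}
\label{turn}
\beta(x)\geq 1-\val(x)+\max\{t(x),1\}.
\end{equation}
For $t(x)\leq 1$ this follows from \eqref{betav}. Let $t(x)\geq 2$. These $t(x)$ edges have the same image, so their indices add up to at most $m(x)$. Since $\val(x)\leq 3$, either $\val(x)=t(x)$ and $\beta(x)\geq m(x)\geq 1$, or $\val(x)=t(x)+1$ and $\beta(x)\geq 0$. This proves \eqref{turn}.

Let $V$ and $E$ be the numbers of vertices and edges of the refined piece, so that $V-E=4-3b$. We have $\sum\val(x)=2E+b$ and $\sum t(x)=E$, and $t$ vanishes on the fiber over $c$. Summing \eqref{turn} gives
$$
\beta(W_b)\geq V-(2E+b)+(E+4)=8-4b.\qedhere
$$
\end{proof}

For $h\geq 1$ put $b=\max\{h,4\}$. Let $G_h$ be the graph obtained from $W_b$ by gluing a copy of $B$ to $h$ of the legs, and a copy of $F_3$ to each of the others. It is stable and weightless, with $h$ vertices of valency $5$ and all others trivalent.

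\begin{prop}
\label{tetra}
We have $\gon(G_h)=4$ and $\agon(G_h)=4+\lceil h/2\rceil$.
\end{prop}

\begin{proof}
The standard maps glue to a map of degree $4$. By Lemmas~\ref{flag}, \ref{block} and \ref{center}, a realizable map $\phi$ on a refinement of $G_h$ satisfies
$$
2\deg\phi\geq(8-4b)+5h+4(b-h)=8+h.
$$
The same count with $\beta(B)\geq 4$ shows that every subharmonic map has degree at least $4$. Now apply Lemma~\ref{translate} and the first part of Theorem~\ref{mainstable}, noting that $\epsilon(4,h)=\lceil h/2\rceil$.
\end{proof}

\section{Higher gonality}
\label{highersec}
\subsection{Joining two graphs}
In the proof of Theorem~\ref{main}, one unit of degree serves two vertices if they are joined by a monotone path. To reach the bound for larger $d$ we connect two graphs in a way which rules out such paths.

For $N\geq 1$ take two copies of the full binary tree of depth $N$, with roots $o$ and $o'$, and identify corresponding leaves. Call the resulting weightless graph $Q_N$.

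Let $G$ be a graph of genus at least $2$. Let $G'$ be either such a graph or a {\it point}, that is, a single vertex of weight zero. For a point we set $\gon=\agon=1$, so that Lemma~\ref{translate} remains true. Insert a vertex $p$ in an edge of $G$ and a vertex $p'$ in an edge of $G'$; if $G'$ is a point, let $p'$ be that point. The {\it join} $G*_NG'$ is obtained from the disjoint union of $G$, $G'$ and $Q_N$ by adding the edges $po$ and $p'o'$.

\begin{lemma}
\label{join}
If $N\geq\agon(G)+\agon(G')$, then
$$
\gon(G*_NG')\leq\gon(G)+\gon(G')
$$
and
$$
\agon(G*_NG')\geq\agon(G)+\agon(G').
$$
\end{lemma}

\begin{proof}
Fold $Q_N$ onto the binary tree, with all indices $1$, multiplicity $2$ at the identified leaves and multiplicity $1$ elsewhere. This subharmonic map has degree $2$. Combine it with maps of least degree on refinements of $G$ and $G'$ containing $p$ and $p'$, sending $po$ and $p'o'$, with index $1$, to two new edges. The total degree is $\gon(G)+\gon(G')+2-2$.

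Now let $\phi$ be a realizable map on a refinement of $G*_NG'$. Suppose that $o$ and $o'$ are joined by a monotone path $P$. Removing the roots from $Q_N$ leaves two disjoint copies of $Q_{N-1}$, where $Q_0$ is a vertex. By induction, $P$ consists of a path from the root to a leaf, through vertices $o=x_0,x_1,\ldots,x_N$ of the first binary tree, followed by its mirror image $x_N,x'_{N-1},\ldots,x'_0=o'$.

For $0\leq i<N$, the vertices $x_i$ and $x_i'$ are also joined by a path through the copy of $Q_{N-i-1}$ between them which $P$ avoids. These $N$ paths are pairwise disjoint. As $P$ is monotone, $\phi(x_N)$ separates $\phi(x_i)$ from $\phi(x_i')$, so each of them has a vertex over $\phi(x_N)$. By Lemma~\ref{sheets}(B), $\deg\phi\geq N$.

Suppose instead that there is no such path. Let $r,r'$ be the indices of the legs of $Q_N$ at $o,o'$. Lemma~\ref{sheets}(B) gives $D(Q_N)\geq m(o)+m(o')\geq r+r'$. Let $H$ and $H'$ be the two components of the complement of $Q_N$. They are refinements of $G$ and $G'$, possibly with a path attached. By Remark~\ref{operations} and Lemma~\ref{translate},
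$$
\deg\phi=D(H)+D(H')+D(Q_N)-r-r'\geq\agon(G)+\agon(G').\qedhere
$$
\end{proof}

\subsection{Optimality of the bound}

\begin{proof}[Proof of the second part of Theorem~\ref{mainstable}]
Let $t=\min\{h,\lfloor d/4\rfloor\}$, so that $t\geq 1$. Starting from $G_{h-t+1}$, join successively $t-1$ copies of $G_1$ and $d-4t$ points, each time with $N$ as large as Lemma~\ref{join} requires. Let $G$ be the stabilization of the result. It is weightless, with $h$ vertices of valency $5$ and all others trivalent.

By Proposition~\ref{tetra} and Lemma~\ref{join} we have $\gon(G)\leq d$ and, using \eqref{epsid},
$$
\agon(G)\geq d+\Bigl\lceil\frac{h-t+1}{2}\Bigr\rceil+t-1=d+\Bigl\lfloor\frac{h+t}{2}\Bigr\rfloor=d+\epsilon(d,h).
$$
Since $d+\epsilon(d,h)$ is strictly increasing in $d$, the first part of the theorem forces equality in both estimates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dimcor}]
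We have $\dim\Ma(G)=\sum_v(3w(v)-3+\val(v))$, and by stability the term of $v$ is at least $2h(v)$. So $h(G)\leq\lfloor\delta/2\rfloor$, and the upper bound follows from Theorem~\ref{mainstable}.

The graphs just constructed have $\dim\Ma(G)=2h$, which settles the case of even $\delta$. For $\delta=2h+1$, replace one copy of $F_1$ in $G_{h-t+1}$ by a vertex of weight $1$ with one leg. This adds $1$ to the dimension and does not change $h(G)$. The new piece has a standard map with degree and leg index $2$, and it always satisfies $\beta\geq m\geq 2$. These are the only properties of $F_1$ used in the estimates for $\gon$ and $\agon$.
\end{proof}

\subsection{Proof of Theorem~\ref{genusthm}}
Put $k=\lfloor(g-2d+19)/25\rfloor\geq 1$. Take a vertex $z$ of weight $3k-3$. Attach to it $2k-1$ copies of $B$ and $2d-5$ leaves of positive weight. If all these leaves have weight $1$, the genus is
$$
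(3k-3)+11(2k-1)+(2d-5)=25k+2d-19\leq g.
$$
Increasing the weight of one leaf if necessary, we obtain a stable graph $G$ of genus $g$.

Use the standard map on each copy of $B$. Give multiplicity $2$ to the leaves and index $2$ to their edges. Put $m(z)=d$, and send the edges at $z$ to distinct edges. Then
$$
s(z)=2d+2(3k-3)-2-3(2k-1)-(2d-5)=0,
$$
so we have a subharmonic map of degree $d$.

For any subharmonic map $\phi$ on a refinement of $G$, formula \eqref{betav} gives
$$
\beta(z)\geq 2-2(3k-3)-(2k+2d-6)=14-8k-2d,
$$
and every leaf has $\beta\geq m\geq 2$. With $\beta(B)\geq 4$ we get
$$
2\deg\phi\geq(14-8k-2d)+2(2d-5)+4(2k-1)=2d,
$$
so $\gon(G)=d$. If $\phi$ is realizable, each copy of $B$ contributes at least $5$ by Lemma~\ref{block}, and $2\deg\phi\geq 2d+2k-1$. Hence $\agon(G)\geq d+k$.\qed

\end{document}
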